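\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={160mm,220mm}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Moderate Deviations for the SSEP with a Slow Bond via Stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the moderate deviation principle of Xue and Zhao for the symmetric simple exclusion process with a slow bond. Given the stirring clocks, each linear functional appearing in the rate function is a weighted sum of independent Bernoulli variables. The sum of the squared weights is a constant plus a martingale, up to a bounded error. This yields the limiting log-Laplace transform, from which both bounds follow. The proof needs no replacement lemma and no hydrodynamic limit for a perturbed process.
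\end{abstract}

\noindent {\bf Keywords:} exclusion process, slow bond, moderate deviation, stirring process.

\section{Introduction}

In the symmetric simple exclusion process (SSEP) with a slow bond, neighboring sites of a ring of size $N$ exchange their contents at rate $N^2$, apart from one pair of sites, which does so at rate $N$. Franco, Gon\c{c}alves and Neumann \cite{FGN1,FGN3} showed that the slow bond survives in the hydrodynamic limit as a Robin boundary condition:
\begin{equation}\label{hydro}
\partial_t\rho=\partial_u^2\rho\quad\text{on }(0,1),\qquad
\partial_u\rho(t,0)=\partial_u\rho(t,1)=\rho(t,0)-\rho(t,1).
\end{equation}
The same authors found the equilibrium fluctuations in \cite{FGN2}, and Franco and Neumann studied the large deviations in \cite{FN}.

Moderate deviations lie between these two regimes. They were obtained for the SSEP by Gao and Quastel \cite{GQ}, and for the model with a slow bond by Xue and Zhao \cite{XZ}. Later work treats weakly asymmetric, reaction diffusion and facilitated dynamics \cite{Z1,Z2,Z3}. All these proofs rest on super-exponential replacement estimates. The purpose of this note is to prove the theorem of \cite{XZ} by a direct computation that avoids them.

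\medskip

We now describe the model and the result. Let $\mathbb{T}_N=\{0,1,\ldots,N-1\}$, $N\geq3$, with addition modulo $N$. In an expression such as $x/N$, the site $x$ is always represented in $\{0,\ldots,N-1\}$. Bond $i$ joins the sites $i$ and $i+1$, and has rate
\[
c_i=N^2\quad(0\leq i\leq N-2),\qquad c_{N-1}=N.
\]
Fix $\rho\in(0,1)$ and put $\chi=\rho(1-\rho)$. Let $\eta_0(x)$, $x\in\mathbb{T}_N$, be independent Bernoulli variables of mean $\rho$. Let $Y_i$, $i\in\mathbb{T}_N$, be independent Poisson processes of rates $c_i$, independent of $\eta_0$; we call them clocks. The process $\{\eta_t\}_{t\geq0}$ is obtained by exchanging the values at $i$ and $i+1$ whenever $Y_i$ rings. We write $\mathbb{P}$ and $\mathbb{E}$ for the underlying probability and expectation.

The test functions and the topology are those of \cite{XZ}. For $n\geq1$, let $k_n$ be the root of $\tan(k/2)=-k/2$ in $((2n-1)\pi,(2n+1)\pi)$. For $u\in[0,1]$, set
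\[
\theta_n(u)=\sin\big(k_n(u-\tfrac12)\big)\quad(n\geq1),\qquad
\theta_{-n}(u)=\cos(2\pi nu)\quad(n\geq0),
\]
and let $\mathscr{G}_0$ be the linear span of $\{\theta_n\}_{n\in\mathbb{Z}}$. Every $g\in\mathscr{G}_0$ obeys the boundary condition of \eqref{hydro},
\begin{equation}\label{bc}
g'(0)=g'(1)=g(0)-g(1).
\end{equation}
Write $\Delta$ for the second derivative on $[0,1]$, taken one-sided at the endpoints. Then $\Delta\theta_n=-\lambda_n\theta_n$, where the numbers $\lambda_n\geq0$ are distinct. In particular the $\theta_n$ are linearly independent. The space $\mathscr{M}$ of all linear functionals on $\mathscr{G}_0$ is therefore a copy of $\mathbb{R}^{\mathbb{Z}}$, and it is complete and separable under the metric
\[
d(\mathscr{A},\mathscr{A}')=\sum_{n\in\mathbb{Z}}2^{-|n|}\,
\frac{|\mathscr{A}(\theta_n)-\mathscr{A}'(\theta_n)|}{1+|\mathscr{A}(\theta_n)-\mathscr{A}'(\theta_n)|}.
\]
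Fix $T>0$ and give $\mathscr{D}=D([0,T],\mathscr{M})$ the Skorohod topology. This topology is separable and is induced by a complete metric $d^\circ$ with $d^\circ(\mu,\mu')\leq\sup_t d(\mu_t,\mu'_t)$; see \cite[Section 4.1]{KL}.

Let $\sqrt N\ll a_N\ll N$, and define
\[
\mu^N_t(g)=\frac1{a_N}\sum_{x\in\mathbb{T}_N}(\eta_t(x)-\rho)\,g(x/N),\qquad g\in\mathscr{G}_0.
\]
The law of $\mu^N=\{\mu^N_t\}_{0\leq t\leq T}$ on $\mathscr{D}$ is denoted by $Q^N_\rho$.

Let $\mathscr{G}$ consist of the finite sums $G_t(u)=\sum_n f_n(t)\theta_n(u)$ with $f_n\in C^1[0,T]$. For $\mu\in\mathscr{D}$, $G\in\mathscr{G}$ and $g\in\mathscr{G}_0$, put
\begin{align*}
\ell_t(\mu,G)&=\mu_t(G_t)-\mu_0(G_0)-\int_0^t\mu_s\big((\partial_s+\Delta)G_s\big)\,ds,\\
\mathcal{E}(g)&=\big(g(0)-g(1)\big)^2+\int_0^1g'(u)^2\,du.
\end{align*}
The rate function is $I(\mu)=I_{ini}(\mu_0)+I_{dyn}(\mu)$, where
\[
I_{ini}(\mu_0)=\sup_{\gamma\in\mathscr{G}_0}\Big\{\mu_0(\gamma)-\frac\chi2\int_0^1\gamma^2\,du\Big\},\qquad
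I_{dyn}(\mu)=\sup_{G\in\mathscr{G}}\Big\{\ell_T(\mu,G)-\chi\int_0^T\mathcal{E}(G_t)\,dt\Big\}.
\]
It is convenient to merge the two suprema. For $v=(\gamma,G)$ in the vector space $V=\mathscr{G}_0\times\mathscr{G}$, let
\[
F_v(\mu)=\mu_0(\gamma)+\ell_T(\mu,G),\qquad
\Lambda(v)=\frac\chi2\int_0^1\gamma^2\,du+\chi\int_0^T\mathcal{E}(G_t)\,dt.
\]
Then $F_v$ is linear in $v$, $\Lambda$ is a quadratic form, and
\begin{equation}\label{rate}
I(\mu)=\sup_{v\in V}\{F_v(\mu)-\Lambda(v)\}.
\end{equation}
The following elementary fact is checked in the appendix.

\begin{lemma}\label{lem:separate}
Each $F_v$ is continuous on $\mathscr{D}$. If $F_v(\mu)=F_v(\mu')$ for all $v\in V$, then $\mu=\mu'$.
\end{lemma}

Here is the theorem to be proved.

\begin{theorem}[Xue and Zhao \cite{XZ}]\label{thm:main}
If $C\subset\mathscr{D}$ is closed, then
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac N{a_N^2}\log Q^N_\rho[C]\leq-\inf_{\mu\in C}I(\mu).
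\end{equation}
If $O\subset\mathscr{D}$ is open, then
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac N{a_N^2}\log Q^N_\rho[O]\geq-\inf_{\mu\in O}I(\mu).
\end{equation}
\end{theorem}

\begin{remark}\rm
Let us compare the two proofs. The exponential martingale used in \cite{XZ} contains the random factors $(\eta_t(i)-\eta_t(i+1))^2$, which record whether an exchange across bond $i$ changes the configuration. They have to be replaced by their mean $2\chi$, both in the bulk and at the slow bond. We instead attach a label to every site, occupied or not, and integrate out $\eta_0$ first. Every exchange moves two labels, so these factors never appear, and we can compute the Laplace transform of $F_v(\mu^N)$ itself.

Since \eqref{rate} is the Legendre transform of the result, no further study of $I$ is needed. Thus the proof dispenses with the three super-exponential lemmas of \cite{XZ}, the minimax theorem, the Riesz representation of $I$, the hydrodynamic limit under a Girsanov transform, and the approximation of paths of finite cost. Completeness of $\{\theta_n\}$ in $L^2[0,1]$ is not used either.
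\end{remark}

{\bf Notation.} We set
\[
\varepsilon_N=\frac{a_N}N\to0,\qquad b_N=\frac{a_N^2}N=N\varepsilon_N^2\to\infty.
\]
The constant implied by $\mathcal{O}(\cdot)$ is deterministic. It may depend on $\rho$, $T$ and the test functions, but not on $N$, on time, or on the site. Martingales refer to the filtration generated by $\eta_0$ and the clocks.

\medskip

The Laplace transform is computed in Section \ref{sec:moments}. The upper bound and exponential tightness are proved in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}. The stirring construction used below goes back to Harris \cite{Harris}. Arratia \cite{Arratia} and De Masi and Ferrari \cite{DF} combined it with the independence of the initial occupation variables to study the tagged particle and the current, and we borrow that idea. The passage from Laplace transforms to the two bounds is the infinite dimensional G\"artner--Ellis argument of Dawson and G\"artner \cite{DG} and Baldi \cite{Baldi}, see \cite[Sections 4.5 and 4.6]{DZ}. We write it out, so that the only large deviation result quoted is the G\"artner--Ellis theorem in $\mathbb{R}^m$. The step we have not found in earlier work is the identity \eqref{key} for the squared weights, together with its use in place of the replacement estimates.

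\section{Exponential Moments}\label{sec:moments}

This section contains two routine estimates, followed by the main computation. For $g:[0,1]\to\mathbb{R}$, let $\nabla_ig$ be the increment of $g$ across bond $i$:
\[
\nabla_ig=g\Big(\frac{i+1}N\Big)-g\Big(\frac iN\Big)\quad(0\leq i\leq N-2),\qquad
\nabla_{N-1}g=g(0)-g\Big(1-\frac1N\Big).
\]

\begin{lemma}\label{lem:taylor}
Let $G\in\mathscr{G}$. Uniformly in $t\in[0,T]$ and in $w:\mathbb{T}_N\to\mathbb{R}$,
\begin{align}
\sum_ic_i(\nabla_iG_t)^2&=N\mathcal{E}(G_t)+\mathcal{O}(1),\label{energy}\\
\sum_ic_i\nabla_iG_t\,[w(i)-w(i+1)]&=\sum_iw(i)\,\Delta G_t(i/N)+\mathcal{O}\big(\max|w|\big).\label{parts}
\end{align}
\end{lemma}

This is the Taylor expansion that also appears in \cite{XZ}. It is the only place where \eqref{bc} enters, and its proof is in the appendix.

\begin{lemma}\label{lem:mart}
Let $G\in\mathscr{G}$ and $C_0>0$. Let $h_i$, $i\in\mathbb{T}_N$, be predictable processes with $|h_i(t)|\leq C_0|\nabla_iG_t|$, and consider the mean zero martingale
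\begin{equation}\label{M}
M_t=\sum_i\int_0^th_i(s)\,\big(dY_i(s)-c_i\,ds\big).
\end{equation}
There is $B>0$, depending only on $G$ and $C_0$, such that for $|\beta|\leq1/B$, $q>0$ and $0\leq s\leq s'\leq T$,
\begin{gather}
0\leq\log\mathbb{E}\,e^{\beta M_T}\leq B\beta^2NT,\label{mgf}\\
\mathbb{P}\Big[\sup_{s\leq t\leq s'}\beta(M_t-M_s)>q\Big]\leq\exp\{-q+B\beta^2N(s'-s)\}.\label{max}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{energy} we can choose $B$ with $|h_i|\leq B$ and $\sum_ic_ih_i^2\leq BN$. The process
\[
\mathcal{Z}_t=\exp\Big\{\beta(M_t-M_s)-\sum_ic_i\int_s^t\big(e^{\beta h_i(\tau)}-1-\beta h_i(\tau)\big)\,d\tau\Big\},\qquad t\geq s,
\]
solves $d\mathcal{Z}_t=\mathcal{Z}_{t-}\sum_i(e^{\beta h_i(t)}-1)(dY_i(t)-c_i\,dt)$ with $\mathcal{Z}_s=1$. It is a positive local martingale, hence a supermartingale. Since $e^z-1-z\leq z^2$ for $|z|\leq1$,
\[
e^{\beta(M_t-M_s)}\leq\mathcal{Z}_t\,e^{B\beta^2N(t-s)}.
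\]
Taking expectations gives the upper bound in \eqref{mgf}, and the maximal inequality for positive supermartingales gives \eqref{max}. The lower bound in \eqref{mgf} is Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:laplace}
For every $v\in V$,
\[
\lim_{N\to\infty}\frac1{b_N}\log\mathbb{E}\exp\{b_NF_v(\mu^N)\}=\Lambda(v).
\]
\end{lemma}

\begin{proof}
Put the label $x$ at site $x$ at time $0$, and exchange the labels at $i$ and $i+1$ whenever $Y_i$ rings. Let $X^x_t$ be the position of label $x$ at time $t$. Then $x\mapsto X^x_t$ is a permutation of $\mathbb{T}_N$ determined by the clocks, and $\eta_t(X^x_t)=\eta_0(x)$. For $v=(\gamma,G)$, give label $x$ the weight
\[
W^x_t=\gamma(x/N)+G_t(X^x_t/N)-G_0(x/N)-\int_0^t(\partial_s+\Delta)G_s(X^x_s/N)\,ds.
\]
The weights are $\mathcal{O}(1)$ and are independent of $\eta_0$. Summing over labels instead of sites, we get
\begin{equation}\label{linear}
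b_NF_v(\mu^N)=\varepsilon_N\sum_x(\eta_0(x)-\rho)\,W^x_T.
\end{equation}

We first integrate out $\eta_0$. For $|z|\leq1$ we have $\log\mathbb{E}\,e^{z(\eta_0(x)-\rho)}=\frac\chi2z^2+\mathcal{O}(|z|^3)$. Conditioning on the clocks in \eqref{linear} therefore gives
\begin{equation}\label{cond}
\log\mathbb{E}\exp\{b_NF_v(\mu^N)\}=\log\mathbb{E}\exp\Big\{\frac\chi2\varepsilon_N^2S_T\Big\}+\mathcal{O}(N\varepsilon_N^3),
\qquad S_t:=\sum_x(W^x_t)^2.
\end{equation}

Next we follow $S_t$ in time. Let $w_t(i)$ be the weight of the label that sits at site $i$ at time $t$. Between rings, $\frac d{dt}W^x_t=-\Delta G_t(X^x_t/N)$, and so
\[
\frac d{dt}S_t=-2\sum_iw_t(i)\,\Delta G_t(i/N).
\]
When $Y_i$ rings, the label leaving $i$ gains the weight $\nabla_iG_t$, and the label leaving $i+1$ loses the same amount. Hence $S$ jumps by
\[
h_i(t)=2\nabla_iG_t\,[w_{t-}(i)-w_{t-}(i+1)]+2(\nabla_iG_t)^2.
\]
These processes are predictable and $\mathcal{O}(|\nabla_iG_t|)$, so Lemma \ref{lem:mart} applies to them. With $M$ as in \eqref{M},
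\[
S_T=S_0+M_T+\int_0^T\Big\{\sum_ic_ih_i(t)-2\sum_iw_t(i)\,\Delta G_t(i/N)\Big\}\,dt.
\]
By \eqref{parts}, the terms of the integrand that contain $w$ cancel up to $\mathcal{O}(1)$. What remains is the deterministic quantity $2\sum_ic_i(\nabla_iG_t)^2$, which equals $2N\mathcal{E}(G_t)+\mathcal{O}(1)$ by \eqref{energy}. Moreover $S_0=\sum_x\gamma(x/N)^2=N\int_0^1\gamma^2\,du+\mathcal{O}(1)$. We conclude that
\begin{equation}\label{key}
\frac\chi2S_T=N\Lambda(v)+\frac\chi2M_T+\mathcal{O}(1).
\end{equation}
Insert \eqref{key} into \eqref{cond}, and use \eqref{mgf} with $\beta=\chi\varepsilon_N^2/2$. For large $N$ this yields
\[
\log\mathbb{E}\exp\{b_NF_v(\mu^N)\}=b_N\Lambda(v)+\mathcal{O}\big(N\varepsilon_N^4+\varepsilon_N^2+N\varepsilon_N^3\big).
\]
The error is $o(b_N)$, because $b_N=N\varepsilon_N^2$ and $\varepsilon_N\to0$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We prove \eqref{upper} for compact sets, and then reach closed sets through exponential tightness.

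\begin{lemma}\label{lem:compact}
The bound \eqref{upper} holds when $C$ is compact.
\end{lemma}

\begin{proof}
Take a real number $\alpha<\inf_CI$. By \eqref{rate} and Lemma \ref{lem:separate}, the sets $\{F_v-\Lambda(v)>\alpha\}$, $v\in V$, form an open cover of $C$, so finitely many of them cover $C$. By Chebyshev's inequality and Lemma \ref{lem:laplace}, each has $Q^N_\rho$-measure at most $e^{-b_N(\alpha+o(1))}$. Now let $\alpha\uparrow\inf_CI$.
\end{proof}

Exponential tightness will come from the following estimate for a single mode.

\begin{lemma}\label{lem:mode}
Let $n\in\mathbb{Z}$ and $r,L>0$, and put $Z_t=e^{\lambda_nt}\mu^N_t(\theta_n)$. There exist $A>0$ and $m\in\mathbb{N}$ such that, with $t_j=jT/m$, the event
\begin{equation}\label{good}
|Z_0|\leq A\qquad\text{and}\qquad\max_{0\leq j<m}\ \sup_{t_j\leq t\leq t_{j+1}}|Z_t-Z_{t_j}|\leq r
\end{equation}
has probability at least $1-e^{-Lb_N}$ for all large $N$.
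\end{lemma}

Granting the lemma for the moment, we deduce that for every $L>0$ there is a compact set $K_L\subset\mathscr{D}$ with
\begin{equation}\label{tight}
Q^N_\rho[K_L^c]\leq2e^{-Lb_N}\qquad\text{for all large }N.
\end{equation}
The deduction is the usual one, cf.\ \cite[Exercise 4.1.10]{DZ}. Given $\delta,L>0$, we first find a finite set $\mathcal{A}(\delta,L)\subset\mathscr{D}$ such that
\begin{equation}\label{net}
\mathbb{P}\big[d^\circ(\mu^N,\mathcal{A}(\delta,L))>\delta\big]\leq e^{-Lb_N}\qquad\text{for every }N.
\end{equation}
Choose $n_0$ with $\sum_{|n|>n_0}2^{-|n|}\leq\delta/2$. Apply Lemma \ref{lem:mode} to each $|n|\leq n_0$, with $r=\delta/12$ and with $L+1$ in place of $L$. On the event \eqref{good} we have $|Z_t|\leq A+mr$. So $Z$ is uniformly within $2r$ of one of finitely many c\`adl\`ag step functions, namely those that jump only at the $t_j$ and take values in $r\mathbb{Z}\cap[-A-mr,A+mr]$.

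Let $\mathcal{A}(\delta,L)$ consist of the paths whose $n$th coordinate is $e^{-\lambda_nt}$ times such a step function for $|n|\leq n_0$, and is zero for $|n|>n_0$. If all $2n_0+1$ events \eqref{good} occur, then $\mu^N$ is within distance $3\cdot2r+\delta/2=\delta$ of this set. This gives \eqref{net} for large $N$. Since $\mathscr{D}$ is separable, adding finitely many paths to $\mathcal{A}(\delta,L)$ takes care of the remaining values of $N$.

Now put
\[
K_L=\bigcap_{j\geq1}\big\{\mu:\ d^\circ\big(\mu,\mathcal{A}(1/j,jL)\big)\leq1/j\big\}.
\]
This set is closed and totally bounded, hence compact. Also $Q^N_\rho[K_L^c]\leq\sum_{j\geq1}e^{-jLb_N}$, which proves \eqref{tight}.

For a closed set $C$ we have $Q^N_\rho[C]\leq Q^N_\rho[C\cap K_L]+Q^N_\rho[K_L^c]$. Applying Lemma \ref{lem:compact} and \eqref{tight}, and letting $L\to\infty$, we obtain \eqref{upper}.

\begin{proof}[Proof of Lemma \ref{lem:mode}]
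Take $A=\Lambda(\theta_n,0)+L+1$. Chebyshev's inequality and Lemma \ref{lem:laplace} with $v=(\pm\theta_n,0)$ give $\mathbb{P}[|Z_0|>A]\leq2e^{-(L+1+o(1))b_N}$.

For the increments, let $G_t=e^{\lambda_nt}\theta_n$. Then $a_NZ_t=\sum_i(\eta_t(i)-\rho)G_t(i/N)$ and $\partial_tG_t=-\Delta G_t$. Between rings, $a_NZ_t$ has derivative $-\sum_i(\eta_t(i)-\rho)\Delta G_t(i/N)$. When $Y_i$ rings, it jumps by $h_i(t)=\nabla_iG_t\,[\eta_{t-}(i)-\eta_{t-}(i+1)]$. Define $M$ by \eqref{M} with these $h_i$. Then \eqref{parts} with $w=\eta_t-\rho$ gives
\begin{equation}\label{ZM}
a_N(Z_t-Z_0)=M_t+\mathcal{O}(1).
\end{equation}
Let $B$ be the constant of Lemma \ref{lem:mart}. Set $R=2(L+2)/r$ and choose an integer $m\geq BR^2T$. For large $N$, \eqref{max} applies with $\beta=\pm R\varepsilon_N$ and $q=(L+2)b_N$, and shows that for each $j$,
\[
\mathbb{P}\Big[\sup_{t_j\leq t\leq t_{j+1}}|M_t-M_{t_j}|>\frac{ra_N}2\Big]
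\leq2\exp\Big\{-(L+2)b_N+\frac{BR^2T}m\,b_N\Big\}\leq2e^{-(L+1)b_N}.
\]
Since $a_N\to\infty$, the error in \eqref{ZM} is eventually below $ra_N/4$. Hence \eqref{good} fails with probability at most $(2m+2)e^{-(L+1+o(1))b_N}$, which is less than $e^{-Lb_N}$ for large $N$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use the following case of the G\"artner--Ellis theorem.

\begin{theorem}[{\cite[Theorem 2.3.6]{DZ}}]\label{thm:GE}
Let $\xi_N$ be random vectors in $\mathbb{R}^m$ and let $b_N\to\infty$. Suppose that $H(y)=\lim_Nb_N^{-1}\log\mathbb{E}\,e^{b_N\,y\cdot\xi_N}$ exists and is finite for every $y\in\mathbb{R}^m$, and that $H$ is differentiable. Then, for every open $U\subset\mathbb{R}^m$ and every $z\in U$,
\[
\liminf_{N\to\infty}\frac1{b_N}\log\mathbb{P}[\xi_N\in U]\geq-\sup_{y\in\mathbb{R}^m}\{y\cdot z-H(y)\}.
\]
\end{theorem}

\begin{proof}[Proof of the lower bound]
Fix $\mu\in O$ with $I(\mu)<\infty$; if there is no such $\mu$, there is nothing to prove. Take $L>I(\mu)$, and let $K_L$ be as in \eqref{tight}.

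By Lemma \ref{lem:separate} and linearity in $v$, the sets $\{\mu':F_v(\mu')>F_v(\mu)+1\}$, $v\in V$, are open and cover $\mathscr{D}\setminus\{\mu\}$. Finitely many of them, indexed by $v_1,\ldots,v_m$, cover the compact set $K_L\setminus O$. Put
\[
\xi_N=\big(F_{v_j}(\mu^N)\big)_{j\leq m},\qquad z=\big(F_{v_j}(\mu)\big)_{j\leq m},\qquad U=\prod_{j\leq m}(-\infty,z_j+1).
\]
If $\xi_N\in U$, then $\mu^N\notin K_L\setminus O$. Therefore
\begin{equation}\label{reduce}
Q^N_\rho[O]\geq\mathbb{P}[\xi_N\in U]-Q^N_\rho[K_L^c].
\end{equation}

For $y\in\mathbb{R}^m$, write $v(y)=\sum_jy_jv_j\in V$, so that $y\cdot\xi_N=F_{v(y)}(\mu^N)$. By Lemma \ref{lem:laplace}, the hypothesis of Theorem \ref{thm:GE} holds with the quadratic form $H(y)=\Lambda(v(y))$. By \eqref{rate},
\[
y\cdot z-H(y)=F_{v(y)}(\mu)-\Lambda(v(y))\leq I(\mu)\qquad\text{for all }y.
\]
Thus \eqref{reduce} and \eqref{tight} give
\[
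Q^N_\rho[O]\geq e^{-b_N(I(\mu)+o(1))}-2e^{-Lb_N}.
\]
As $L>I(\mu)$, it follows that $\liminf_Nb_N^{-1}\log Q^N_\rho[O]\geq-I(\mu)$. Optimizing over $\mu\in O$ proves \eqref{lower}, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Lemma \ref{lem:separate}}

\begin{proof}
Along a convergent sequence in $\mathscr{D}$, each coordinate $t\mapsto\mu_t(\theta_n)$ converges in $D([0,T],\mathbb{R})$. It therefore stays uniformly bounded, and converges at $t=0$, at $t=T$ and at almost every $t$. Since $F_v$ involves finitely many coordinates, it is continuous by dominated convergence.

Next, take $n\in\mathbb{Z}$, $c\in\mathbb{R}$ and $\varphi\in C[0,T]$. Let $f\in C^1[0,T]$ solve $f'-\lambda_nf=-\varphi$ with $f(T)=c$. For $G_t=f(t)\theta_n$ and $v=(G_0,G)$,
\[
F_v(\mu)=c\,\mu_T(\theta_n)+\int_0^T\varphi(t)\,\mu_t(\theta_n)\,dt.
\]
As $c$ and $\varphi$ vary, these numbers determine $\mu_t(\theta_n)$ at $t=T$ and for almost every $t$. By right continuity they determine it for every $t$.
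\end{proof}

\subsection{Lemma \ref{lem:taylor}}

\begin{proof}
Write $g=G_t$ and $p_i=c_i\nabla_ig$. The function $g$ and its first three derivatives are bounded uniformly in $t$. By Taylor's formula,
\[
p_i=Ng'\Big(\frac{i+1/2}N\Big)+\mathcal{O}\Big(\frac1N\Big)\quad(0\leq i\leq N-2),\qquad
p_{N-1}=N\big(g(0)-g(1)\big)+\mathcal{O}(1).
\]
The left side of \eqref{energy} is $\sum_ip_i^2/c_i$. The fast bonds contribute a Riemann sum equal to $N\int_0^1(g')^2\,du+\mathcal{O}(1)$, and the slow bond contributes $N(g(0)-g(1))^2+\mathcal{O}(1)$. This proves \eqref{energy}.

After summation by parts on the ring, the left side of \eqref{parts} is $\sum_iw(i)(p_i-p_{i-1})$. For $1\leq i\leq N-2$ we have $p_i-p_{i-1}=g''(i/N)+\mathcal{O}(1/N)$. By \eqref{bc}, each of $p_{N-2}$, $p_{N-1}$ and $p_0$ equals $N(g(0)-g(1))+\mathcal{O}(1)$, so $p_i-p_{i-1}=\mathcal{O}(1)$ at the two remaining sites $i=0$ and $i=N-1$. Hence $\sum_i|p_i-p_{i-1}-g''(i/N)|=\mathcal{O}(1)$, which proves \eqref{parts}.
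\end{proof}

\end{document}
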